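\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Convergence Proof for Proportional Dynamics in Linear Fisher Markets with Auto-bidding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the proportional dynamics of Li and Tang, buyers divide their budgets among multi-item sellers according to the utility last obtained from each, and every seller clears its items at a first price pacing equilibrium.
Their main theorem states that this process converges to a competitive equilibrium.
We give a simpler proof.
It rests on one inequality, which holds for any reference allocation, equilibrium or not, and follows from a single use of $\ln z \le z-1$.
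Three choices of the reference show in turn that the Nash social welfare never decreases, that the budgets converge, and that the limit is an equilibrium.
The same argument upgrades the known $O(1/T)$ ergodic rate to a last-iterate rate and covers additive boosts.
\end{abstract}

\section{Introduction}

An equilibrium is a more credible prediction when traders can reach it by following simple local rules.
For linear Fisher markets, one such rule is \textit{proportional dynamics}: each buyer spends on an item in proportion to the utility that the item last delivered, and each item is shared in proportion to the money spent on it.
The process has no step size, and it converges to a competitive equilibrium \citep{zhang2011}.

In online advertising, however, buyers do not choose how much to spend on each item.
They give a budget to a platform, whose \textit{auto-bidders} spend it across many auctions.
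\citet{li2024} adapted the dynamics to this situation.
Buyers apply the proportional rule to sellers, and each seller allocates its items by a \textit{pacing equilibrium}.
They proved that the process still converges, and theirs is the only proof of this theorem that we know.

Their proof tracks the KL-divergence between the spending at a fixed competitive equilibrium and the current budgets.
The change in this potential is split into two sums.
One is bounded by the optimality of the equilibrium for the Eisenberg-Gale program.
The other is bounded by using the auction rule, rescaling, and recognizing a second KL-divergence.
The equality cases of the two bounds then identify the limiting utilities and prices.
Finally the potential is re-centered at a limit point of the budgets, which requires that point to be the spending at some equilibrium.
We show that most of these steps become unnecessary if the potential is not tied to an equilibrium in the first place.

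\subsection{Our Results}

Let $W$ be the Eisenberg-Gale objective and $x(t)$ the allocation in round $t$.
For any allocation $y$ that gives every buyer positive utility, let $\Phi_y(t)$ be the KL-divergence between the budgets with which buyers would respond to $y$ and their budgets in round $t$.
A one-display computation (Lemma~\ref{lem:main}) gives
\[
\Phi_y(t+1)+W(y)\;\le\;\Phi_y(t)+W(x(t)).
\]
We use this three times.
When $y$ is the previous allocation, it says that $W$ never decreases.
When $y$ is a limit point of the allocations, it says that the budgets converge.
When $y$ is optimal, it says that the limit is an equilibrium, and it gives the rate.
There is no splitting, no rescaling and no analysis of equality cases.
The budgets are shown to converge before the equilibrium of the whole market is mentioned, so nothing has to be known in advance about the limit point.

The result (Theorem~\ref{thm:main}) contains Theorem~1 of \citet{li2024}, including the convergence of budgets, utilities, prices and bang-per-bucks, as well as their $O(1/T)$ bound on the average of $W$.
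It also shows that this bound holds for the last iterate.
Their extension to additive boosts follows by changing one line of the lemma (Theorem~\ref{thm:boosts}).
The only outside result we use is the classical Eisenberg-Gale characterization of equilibria.
We do not revisit their results on incentives and fairness.

\subsection{Related Work}

\paragraph{Proportional dynamics.}
The dynamics was introduced by \citet{wu2007}, and \citet{zhang2011} analyzed it in Fisher markets with the KL potential.
That potential, centered at an equilibrium, was later used for exchange economies \citep{branzei2021} and for gross substitutes utilities \citep{cheung2025}.
\citet{birnbaum2011} obtained a last-iterate $O(1/T)$ rate by viewing the process as mirror descent.
In all these works buyers bid on individual items.
For multi-item sellers we keep two ingredients of \citet{li2024}: the divergence is taken over seller-level budgets, and the auction enters only through the fact that items go to the highest bids.
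The connection between first price pacing and Fisher markets is due to \citet{conitzer2022}.

\paragraph{Alternating minimization.}
The idea of letting the reference point vary comes from the analysis of alternating minimization by \citet{csiszar1984}, which applies, for example, to the portfolio algorithm of \citet{cover1984} and to the EM algorithm in tomography \citep{vardi1985}.
In the notation of Section~\ref{sec:model}, sellers minimize $\sum_{i,k} b_{i,k}\ln (b_{i,k}/u_{i,k}(x))$ over allocations $x$, and buyers minimize it over budgets $b$.
From this viewpoint Lemma~\ref{lem:main} is the sum of the three-point and four-point inequalities of Csisz\'ar and Tusn\'ady, and our passage to a limit point follows theirs.
Our contribution is to notice that the auto-bidding dynamics has this structure and that the auction rule yields the combined inequality directly.
None of their results is invoked.
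For a related dynamics with public goods, monotonicity of the Nash product and a last-iterate rate appear in \citet{brandl2022} and \citet{kroer2025}, respectively.

\section{Model Description}
\label{sec:model}

\subsection{Linear Fisher Markets and Competitive Equilibrium}

There are finitely many buyers $i$, with budgets $B_i>0$ summing to $B$, and finitely many divisible items $j$ in unit supply.
Buyer $i$ has value $v_{i,j}\ge 0$ for item $j$.
Every buyer values some item, and every item is valued by some buyer.
An \textbf{allocation} is a matrix $x\ge 0$ with $\sum_i x_{i,j}=1$ for all $j$, and it gives buyer $i$ utility $u_i(x)=\sum_j v_{i,j}x_{i,j}$.
Prices $p$ and an allocation $x$ form a \textbf{competitive equilibrium} if each buyer's bundle is optimal for it among those costing at most $B_i$.
The \textbf{Eisenberg-Gale objective} is
\[
W(x)=\sum_i B_i\ln u_i(x)\in[-\infty,\infty).
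\]
We write $W^*$ for its maximum. The Nash social welfare of $x$ is $e^{W(x)/B}$.

\begin{fact}[\citealp{eisenberg1959}]
\label{fact:eg}
For an allocation $x$, the following are equivalent:
\begin{enumerate}[label=(\roman*),noitemsep,topsep=2pt]
\item $x$ is part of a competitive equilibrium;
\item $x$ maximizes $W$;
\item all $u_i(x)$ are positive, and each item $j$ goes only to buyers $i$ maximizing $B_iv_{i,j}/u_i(x)$.
\end{enumerate}
Such allocations exist and all give the same utilities $u_i^*$.
The equilibrium prices are unique and equal $p_j^*=\max_i B_iv_{i,j}/u_i^*>0$.
\end{fact}

\subsection{Auto-bidding Markets and Pacing Equilibrium}

The items are partitioned into sets $J_k$, one for each seller $k\in K$.
Let $u_{i,k}(x)=\sum_{j\in J_k}v_{i,j}x_{i,j}$.
The pair $(i,k)$ is \textbf{active} if buyer $i$ values some item of $J_k$.

Suppose buyer $i$ sends $b_{i,k}\ge0$ to seller $k$.
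It takes part in that seller's auctions if $(i,k)$ is active and $b_{i,k}>0$.
In that case it has a multiplier $\alpha_{i,k}>0$ and bids $\alpha_{i,k}v_{i,j}$ on each $j\in J_k$.
Otherwise it spends nothing there, and we set $\alpha_{i,k}=0$.
Multipliers and an allocation of $J_k$ form a \textbf{pacing equilibrium} if
\begin{align}
&p_j:=\max_i\alpha_{i,k}v_{i,j}\ \text{ is attained by every $i$ with $x_{i,j}>0$} && \text{for all } j\in J_k, \label{eq:auction}\\
&\alpha_{i,k}\,u_{i,k}(x)=b_{i,k} && \text{for all participants } i. \label{eq:spend}
\end{align}
Winners pay their bids, so \eqref{eq:spend} says that participants spend exactly what they sent.
Together the two conditions are Fact~\ref{fact:eg}(iii) for the market formed by $J_k$ and the participants.
Thus, provided every item is valued by a participant, a pacing equilibrium exists and its utilities and prices are unique.

\subsection{Proportional Dynamics in Auto-bidding Markets}

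For an allocation $y$ with $W(y)>-\infty$, define its \textbf{proportional split} by
\[
s_{i,k}(y)=B_i\cdot\frac{u_{i,k}(y)}{u_i(y)},\qquad\text{so that}\quad \sum_k s_{i,k}(y)=B_i .
\]
If $x^*$ is an equilibrium allocation, Fact~\ref{fact:eg} gives $s_{i,k}(x^*)=\sum_{j\in J_k}p_j^*x^*_{i,j}$.
So $s(x^*)$ records what each buyer pays each seller at that equilibrium.

\begin{definition}[\citealp{li2024}]
In round $t=1,2,\dots$ of \textbf{proportional dynamics}, buyers send budgets $b(t)$ with $\sum_k b_{i,k}(t)=B_i$.
Each seller picks any pacing equilibrium for these budgets, which produces multipliers $\alpha(t)$, prices $p(t)$ and an allocation $x(t)$.
The buyers then set $b(t+1)=s(x(t))$.
\end{definition}

Except when discussing fixed points, we assume that $b(1)$ is positive on all active pairs.
This holds under the requirement of \citet{li2024} that all initial budgets be positive.
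By \eqref{eq:spend} and induction, $b_{i,k}(t)$ and $u_{i,k}(x(t))$ are then positive on active pairs in every round, and in particular $W(x(t))$ is finite.

\section{Convergence of Proportional Dynamics}

For every allocation $y$ with $W(y)>-\infty$, consider the KL-divergence
\[
\Phi_y(t)=\sum_{i,k}s_{i,k}(y)\ln\frac{s_{i,k}(y)}{b_{i,k}(t)} ,
\]
where terms with $s_{i,k}(y)=0$ are omitted.
The remaining pairs are active, so the sum is finite.
As usual, $\Phi_y(t)\ge0$, and along any sequence of rounds $\Phi_y(t)\to0$ if and only if $b(t)\to s(y)$.\footnote{Both $s(y)$ and $b(t)$ have total $B$, so $\ln z\le 2(\sqrt z-1)$ gives $\Phi_y(t)\ge\sum_{i,k}\big(\sqrt{s_{i,k}(y)}-\sqrt{b_{i,k}(t)}\big)^2$. The ``if'' direction is continuity.}

\begin{theorem}
\label{thm:main}
Let $x^*$ be any equilibrium allocation.
\begin{enumerate}[label=(\alph*),topsep=2pt]
\item The equilibrium is a fixed point: if $b(t)=s(x^*)$, then round $t$ has prices $p^*$ and utilities $u^*$, and $b(t+1)=b(t)$.
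\item The dynamics converges to a competitive equilibrium. Every limit point $\bar x$ of $x(t)$ is an equilibrium allocation, and
\[
b(t)\to s(\bar x),\qquad u_i(x(t))\to u_i^*,\qquad p(t)\to p^*.
\]
The bang-per-buck $1/\alpha_{i,k}(t)$ of each active pair tends to $\max_{j\in J_k}v_{i,j}/p_j^*$.
\item $W(x(t))$ is non-decreasing, and for every $T\ge1$,
\[
W^*-W(x(T))\;\le\;\frac1T\sum_{t=1}^T\big(W^*-W(x(t))\big)\;\le\;\frac{\Phi_{x^*}(1)}{T}.
\]
\end{enumerate}
\end{theorem}

The proof repeatedly applies the following lemma.

\begin{lemma}
\label{lem:main}
For every round $t$ and every allocation $y$ with $W(y)>-\infty$,
\[
\Phi_y(t+1)+W(y)\le\Phi_y(t)+W(x(t)).
\]
\end{lemma}

\begin{proof}
No bid exceeds the price, and the prices add up to the money spent. Hence
\begin{equation}
\label{eq:cost}
\sum_{i,k}\alpha_{i,k}(t)\,u_{i,k}(y)\le\sum_jp_j(t)\le B.
\end{equation}
On active pairs, \eqref{eq:spend} and the update rule give $b_{i,k}(t)/b_{i,k}(t+1)=\alpha_{i,k}(t)\,u_i(x(t))/B_i$.
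Write $s=s(y)$.
As $\sum_ks_{i,k}=B_i$, the left side of the lemma minus the right side equals
\[
\sum_{i,k}s_{i,k}\ln\left(\frac{b_{i,k}(t)}{b_{i,k}(t+1)}\cdot\frac{u_i(y)}{u_i(x(t))}\right)
=\sum_{i,k}s_{i,k}\ln\frac{\alpha_{i,k}(t)\,u_i(y)}{B_i}
\le\sum_{i,k}\alpha_{i,k}(t)\,u_{i,k}(y)-B\le0,
\]
by $\ln z\le z-1$ and \eqref{eq:cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), the multipliers $B_i/u_i^*$ and the allocation $x^*$ satisfy \eqref{eq:auction} and \eqref{eq:spend} at every seller.
By uniqueness, round $t$ has prices $p^*$ and utilities $u_{i,k}(x^*)$, so $b(t+1)=s(x^*)$.
We turn to (b) and (c).

\medskip\noindent\textit{Step 1: $y$ is the previous allocation.}
For $t\ge2$ and $y=x(t-1)$ we have $s(y)=b(t)$, so $\Phi_y(t)=0$.
The lemma gives $W(x(t-1))\le W(x(t))$.

\medskip\noindent\textit{Step 2: $y$ is a limit point.}
Let $\bar x$ be any limit point of $x(t)$; one exists by compactness.
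By Step~1, $W(\bar x)\ge W(x(t))$ for all $t$, so the lemma shows that $\Phi_{\bar x}(t)$ is non-increasing.
Along a subsequence, $b(t+1)=s(x(t))\to s(\bar x)$.
Hence $\Phi_{\bar x}(t)\to0$ along a subsequence, and therefore along the whole sequence.
That is, $b(t)\to s(\bar x)$.

\medskip\noindent\textit{Step 3: $y$ is optimal.}
Summing the lemma with $y=x^*$ over $t\le T$ gives $\sum_{t\le T}(W^*-W(x(t)))\le\Phi_{x^*}(1)$.
With Step~1 this is (c).
So every limit point of $x(t)$ maximizes $W$.
By Fact~\ref{fact:eg} it is an equilibrium allocation, and $u_i(x(t))\to u_i^*$.

\medskip\noindent\textit{Prices.}
Let $x(t)\to\bar x$ along a subsequence.
Given $j\in J_k$, pick $i$ with $\bar x_{i,j}>0$.
Then $B_iv_{i,j}/u_i^*=p_j^*>0$, so $u_{i,k}(\bar x)>0$.
Far along the subsequence, $i$ wins part of $j$, and thus
\[
p_j(t)=\frac{b_{i,k}(t)}{u_{i,k}(x(t))}\,v_{i,j}\;\longrightarrow\;\frac{s_{i,k}(\bar x)}{u_{i,k}(\bar x)}\,v_{i,j}=\frac{B_i}{u_i^*}\,v_{i,j}=p_j^* .
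\]
Every subsequence contains one of this kind, so $p(t)\to p^*$.
Finally, a participant wins something and never bids above a price, so $1/\alpha_{i,k}(t)=\max_{j\in J_k}v_{i,j}/p_j(t)$, which has the stated limit.
\end{proof}

The matrices $x(t)$ themselves need not converge, here or in \citet{li2024}: a seller with two identical items and two identical buyers may swap the items in every round.

If the buyers start from the even split $b_{i,k}(1)=B_i/|K|$, then $\Phi_{x^*}(1)\le B\ln|K|$.
By (c), the Nash social welfare in round $T$ is then at least $|K|^{-1/T}$ times the optimum, whatever the number of items.

\section{Convergence with Additive Boosts}

With fixed boosts $c_{i,j}\ge0$, the bid $\alpha_{i,k}v_{i,j}$ in \eqref{eq:auction} is replaced by the score $\alpha_{i,k}v_{i,j}+c_{i,j}$.
Winners still pay their unboosted bids, so \eqref{eq:spend} is unchanged.
Put $c\cdot x=\sum_{i,j}c_{i,j}x_{i,j}$ and $W_c(x)=W(x)+c\cdot x$.

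The function $W_c$ is concave, with partial derivatives $B_iv_{i,j}/u_i(x)+c_{i,j}$.
So $x$ maximizes it exactly when all utilities are positive and each item goes only to buyers for whom this derivative is largest.
This says that $x$, with multipliers $B_i/u_i(x)$, is a boosted pacing equilibrium of the whole market.
Strict concavity of the logarithm makes its utilities unique, and hence its prices.
The same argument at each seller shows that the boosted dynamics is well defined.
We can now recover Theorem~3 of \citet{li2024}.

\begin{theorem}
\label{thm:boosts}
With fixed boosts, the budgets, utilities and prices converge to those of a boosted pacing equilibrium of the whole market.
Moreover, Theorem~\ref{thm:main}(c) holds with $W_c$ in place of $W$ and $x^*$ a maximizer of $W_c$.
\end{theorem}

\begin{proof}
Items go to the highest scores, so \eqref{eq:cost} becomes
\[
\sum_{i,k}\alpha_{i,k}(t)\,u_{i,k}(y)+c\cdot y\le\sum_jp_j(t)\le B+c\cdot x(t).
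\]
The computation in Lemma~\ref{lem:main} now ends with $c\cdot x(t)-c\cdot y$ instead of $0$, which proves the lemma for $W_c$.
Steps 1--3 apply with the above characterization in place of Fact~\ref{fact:eg}.
For prices, choose the subsequence and the winner $i$ as before.
Then $p_j(t)=\alpha_{i,k}(t)v_{i,j}+c_{i,j}$, and the first term tends to $B_iv_{i,j}/u_i(\bar x)$: trivially if $v_{i,j}=0$, and by the same calculation otherwise.
\end{proof}

\section{Conclusion}

Proportional dynamics with auto-bidding converges because, at the current bids, no allocation is worth more than the money in the market.
Applying this observation to arbitrary allocations, and not only to equilibria, gives monotonicity, convergence and the rate from one inequality, with or without boosts.

\end{document}
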